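\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{construction}[lemma]{Construction}

\begin{document}

\title{Multicolor $K_r$-Tilings with High Discrepancy:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\delta_{r,q}$ be the minimum degree threshold above which every $q$-edge-colored graph has a $K_r$-tiling of linear discrepancy. Chan, Cheng, Gishboliner and Li found $\delta_{r,q}$ for all $r\ge 3$ and $q\ge\binom r2$, and showed that $\delta_{r,q}\le\frac{r}{r+1}$ for every $q$. We give a short proof of their results whose only external ingredient is the Hajnal--Szemer\'edi theorem. The idea is to write the color profile of each $r$-clique as a sum of vertex weights, and then to use divisibility by $r$ and by $r-1$. The proof also shows that exceeding the threshold by $\varepsilon$ forces discrepancy $\Omega_{r,q}(\varepsilon n)$.
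\end{abstract}

\section{Introduction}

A discrepancy problem for graphs asks whether every edge-coloring of a host graph contains a subgraph of a given kind in which one color has noticeably more than its share of the edges. A \emph{$q$-edge-colored graph} is a graph $G$ together with a map $f:E(G)\to[q]$, and the imbalance is measured as follows.

\begin{definition}[Discrepancy]
If the most frequent color of a $q$-edge-colored graph $F$ occurs on $s$ edges, then the discrepancy of $F$ is $qs-e(F)$.
\end{definition}

For host graphs of large minimum degree, such problems have been studied for Hamilton cycles and their powers \cite{BCJP,Bradac,FHLT,GKM}, for tilings \cite{BCPT,BCG}, and for perfect matchings in hypergraphs \cite{HLM,LMX}. Our subject is \emph{$K_r$-tilings}, that is, partitions of the vertex set into $r$-cliques. Their existence is governed by the following classical theorem, the only result that we use without proof.

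\begin{theorem}[Hajnal--Szemer\'edi \cite{HS}]\label{thm:HS}
If $r\mid n$, then every $n$-vertex graph $G$ with $\delta(G)\ge\frac{r-1}{r}n$ has a $K_r$-tiling.
\end{theorem}

\begin{definition}[$\delta_{r,q}$]
For $r\ge3$ and $q\ge2$, the threshold $\delta_{r,q}$ is the infimum of all $\delta>0$ with the following property. For some $\zeta>0$ and all large $n$ divisible by $r$, every $q$-edge-colored $n$-vertex graph of minimum degree at least $\delta n$ has a $K_r$-tiling of discrepancy at least $\zeta n$.
\end{definition}

Balogh, Csaba, Pluh\'ar and Treglown \cite{BCPT} proved that $\delta_{r,2}=\frac r{r+1}$, and Chan, Cheng, Gishboliner and Li \cite{CCGL} treated more colors. Their four main results \cite[Theorems 1.5--1.8]{CCGL} can be stated together. Throughout the paper, put
\[
p:=\max\left\{q,\binom{r+1}{2}\right\},\qquad
\delta^*:=\max\left\{\frac{r-1}{r},\ \frac12+\frac{r(r-1)}{4p}\right\}.
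\]

\begin{theorem}[Chan--Cheng--Gishboliner--Li \cite{CCGL}]\label{thm:main}
Let $r\ge3$ and $q\ge2$. Then $\delta_{r,q}\le\delta^*$. Equality holds if the interval $[\binom r2,p]$ contains a multiple of $q$, and in particular if $q\ge\binom r2$.
\end{theorem}

The second term in the definition of $\delta^*$ is the larger one exactly when $p<\binom{r+1}2+1+\frac2{r-2}$. Hence
\[
\delta^*=\begin{cases}
\frac r{r+1} & q\le\binom{r+1}2,\\[2pt]
\frac{r^2+1}{r^2+r+2} & q=\binom{r+1}2+1,\\[2pt]
\frac{11}{16} & (r,q)=(3,8),\\[2pt]
\frac{r-1}r & \text{otherwise},
\end{cases}
\]
which are the values given in \cite{CCGL}. For $q\le\binom r2$, the condition for equality is equivalent to the arithmetic condition of \cite[Theorem 1.8]{CCGL}, and it holds for $(r,q)=(3,2)$.

The purpose of this paper is to give a simple proof of Theorem \ref{thm:main}. We obtain the upper bound in the following explicit form.

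\begin{theorem}\label{thm:explicit}
Let $r\ge3$, $q\ge2$ and $\varepsilon>0$, and let $n\ge4r^4/\varepsilon$ be divisible by $r$. Then every $q$-edge-colored $n$-vertex graph $G$ with $\delta(G)\ge(\delta^*+\varepsilon)n$ has a $K_r$-tiling of discrepancy at least $\frac{\varepsilon n}{2qr^4}$.
\end{theorem}

The proof in \cite{CCGL} has two stages. The first eliminates small gadgets that allow one to change the colors of a tiling; it uses the removal lemma, supersaturation and absorption. The second, which is the longest part of that paper, shows that a graph without gadgets has a large set spanning few colors. This is done by a case analysis of colored bowties along chains of cliques.

We keep the two stages, but need none of these tools. In the first stage the gadgets are deleted greedily, as in the work on hypergraph matchings of H\`an et al.\ \cite{HLM} and of Lu, Ma and Xie \cite{LMX}. Three exchanges taken from \cite{HLM} then show that the color profile of an $r$-clique is a sum of vertex weights. The new point is that these weights satisfy a simple formula, \eqref{eq:key} below, and differ by integer vectors. These two facts replace the bowties, the chains and the case analysis. Other borrowed ideas are credited where they occur.

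\paragraph{Notation:} We assume $r\ge3$ throughout, and identify cliques with their vertex sets. We write $S+v$ and $S-v$ for $S\cup\{v\}$ and $S\setminus\{v\}$. The \emph{profile} of a clique or tiling $F$ is the vector $P(F)\in\mathbb Z^q$ whose coordinate $P_c(F)$ counts the edges of color $c$ in $F$. For $K\subseteq N(v)$, the profile of the edges between $v$ and $K$ is denoted by $P(v,K)$. For a function $w$ on the vertices, $w(S):=\sum_{v\in S}w(v)$.

\section{Extremal Constructions}

The lower bounds come from the constructions of \cite[Section 2]{CCGL}, which we describe with a single choice of parameters.

\begin{construction}\label{con}
Suppose that $\binom r2\le kq\le p$ for an integer $k$, and let $n$ be a multiple of $2pqr$. Color the pairs of $[r]$ so that each color $c\in[q]$ is used on $m_c\le k\le p/q$ pairs. Let $Y$ be a disjoint union of sets $Y_1,\dots,Y_q$ with
\[
|Y_c|=\frac n{2q}-\frac{m_cn}{2p}\ge0 .
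\]
Let $G$ be the complete $(r+1)$-partite graph with parts $V_1,\dots,V_r,Y$, where $|V_i|=(n-|Y|)/r$. The edges between $V_i$ and $V_j$ get the color of the pair $ij$, and the edges meeting $Y_c$ get color $c$.
\end{construction}

\begin{lemma}\label{lem:lower}
In Construction \ref{con}, $\delta(G)=\big(\frac12+\frac{r(r-1)}{4p}\big)n$, and all $K_r$-tilings of $G$ have discrepancy $0$.
\end{lemma}

\begin{proof}
We have $|Y|=\big(\frac12-\frac{r(r-1)}{4p}\big)n\ge\frac n{r+1}$, since $p\ge\binom{r+1}2$. So $Y$ is a largest part and $\delta(G)=n-|Y|$.

Each of the $n/r$ cliques of a tiling misses only one part, so it meets $V_i\cup V_j$ whenever $i\ne j$. The number of cliques meeting both $V_i$ and $V_j$ is therefore
\[
|V_i|+|V_j|-\frac nr=\frac{n-2|Y|}{r}=\frac{(r-1)n}{2p}.
\]
Thus color $c$ occurs on $m_c\frac{(r-1)n}{2p}+(r-1)|Y_c|=\frac{(r-1)n}{2q}$ edges of the tiling, and this does not depend on $c$.
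\end{proof}

\section{The Key Lemmas}

This section contains the three lemmas from which the upper bound follows. The first is proved here, and the other two in Section \ref{sec:proofs}.

\subsection{Templates and the Cleaning Lemma}

We use the word ``template'' as in \cite{BCPT,CCGL}, but we prescribe no shape. Our templates correspond to the switchers of \cite{HLM}.

\begin{definition}[Template]
A template in a $q$-edge-colored graph $G$ is a set $A$ of at most $r(r+1)$ vertices such that $G[A]$ has two $K_r$-tilings with different profiles.
\end{definition}

\begin{lemma}[Cleaning lemma]\label{lem:clean}
Let $m$ be a positive integer, and let $G$ be a $q$-edge-colored $n$-vertex graph with $r\mid n$ and $\delta(G)\ge\frac{r-1}rn+r(r+1)m$. Then at least one of the following is true.
\begin{enumerate}
\item $G$ has a $K_r$-tiling of discrepancy at least $m/q$.
\item There is a set $X$ of at most $r(r+1)m$ vertices such that $G-X$ has no template, and both $G[X]$ and $G-X$ have $K_r$-tilings.
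\end{enumerate}
\end{lemma}

\begin{proof}
Choose disjoint templates one at a time, until $m$ have been chosen or no further one exists. Let $X$ be their union. Then $G[X]$ has a $K_r$-tiling, and so does $G-X$ by Theorem \ref{thm:HS}. If fewer than $m$ templates were chosen, Item 2 holds.

Otherwise, there is a color $c$ such that at least $m/q$ of the chosen templates have two tilings with different values of $P_c$. Switching between these gives tilings $\mathcal T,\mathcal T'$ of $G$ with $P_c(\mathcal T)-P_c(\mathcal T')\ge m/q$. Let $e$ be the number of edges in each, and let $t$ be the larger of their discrepancies. In both tilings every color occurs at most $\frac{e+t}q$ times, so
\[
\frac mq\le P_c(\mathcal T)-P_c(\mathcal T')\le\frac{e+t}q-\left(e-(q-1)\frac{e+t}q\right)=t.\qedhere
\]
\end{proof}

\subsection{Graphs with No Templates}

In the absence of templates, every tiling has a frequent color.

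\begin{lemma}\label{lem:main}
Let $G$ be a $q$-edge-colored $n$-vertex graph with no template and with $\delta(G)\ge\frac{r-1}rn+r+1$. Let $\mathcal T$ be a $K_r$-tiling of $G$, and put $\rho:=\frac{2\delta(G)}n-1$. Then some color occurs on at least $\rho\, e(\mathcal T)/\binom r2$ edges of $\mathcal T$.
\end{lemma}

\begin{lemma}\label{lem:dense}
If in Lemma \ref{lem:main} we also have $\delta(G)>\frac r{r+1}n$, then some color occurs on at least $\rho\, e(\mathcal T)$ edges of $\mathcal T$.
\end{lemma}

\section{Proof of Lemmas \ref{lem:main} and \ref{lem:dense}}\label{sec:proofs}

We first construct the vertex weights. We then use them to show that the colors of \emph{any} $(r+1)$-clique cover at least a $\rho$-fraction of the edges of the tiling. After that, it remains to find one $(r+1)$-clique with few colors.

Throughout this section, $G$, $\mathcal T$ and $\rho$ are as in Lemma \ref{lem:main}, and $f$ is the coloring. Put $V:=V(G)$, $e:=e(\mathcal T)=\frac{(r-1)n}2$ and $D:=n-\delta(G)$, so that
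\[
\rho e=e-(r-1)D.
\]
Each vertex has at most $D$ non-neighbors, counting itself. Hence
\begin{equation}\label{eq:common}
\text{any $r$ or fewer vertices have at least $n-rD\ge r(r+1)$ common neighbors.}
\end{equation}
In particular, every clique on at most $r$ vertices extends to an $(r+1)$-clique.

\subsection{Vertex weights}

The three exchanges in the next proof are those used for the Key Lemma of \cite[Section 2]{HLM}. There each hyperedge carries one color, whereas here each $r$-clique carries a vector.

\begin{lemma}[Weight lemma]\label{lem:weights}
There is a map $w:V\to\mathbb Q^q$ such that $P(K)=w(K)$ for every $r$-clique $K$, and $w(u)-w(v)\in\mathbb Z^q$ for all $u,v\in V$.
\end{lemma}

\begin{proof}
A \emph{link} for distinct vertices $u,v$ is an $(r-1)$-clique in $N(u)\cap N(v)$. By \eqref{eq:common}, we can greedily find a link for $u,v$, or an $r$-clique, that avoids any given set of fewer than $r(r+1)$ vertices. Below we compare three pairs of tilings. The two tilings in each pair cover the same set of at most $r(r+1)$ vertices, so they have the same profile.

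If $S,S'$ are disjoint links for $u,v$, then comparing $\{S+u,S'+v\}$ with $\{S+v,S'+u\}$ gives
\[
P(S+u)-P(S+v)=P(S'+u)-P(S'+v).
\]
Any two links for $u,v$ are both disjoint from a third, so the integer vector $d(u,v):=P(S+u)-P(S+v)$ does not depend on the link $S$. Note that $d(v,u)=-d(u,v)$, and set $d(u,u):=0$.

For distinct $u,v,x$, choose links $S_1,S_2,S_3$ for the pairs $uv,vx,xu$, disjoint from each other and from $\{u,v,x\}$. Comparing $\{S_1+u,S_2+v,S_3+x\}$ with $\{S_1+v,S_2+x,S_3+u\}$ gives
\[
d(u,v)+d(v,x)+d(x,u)=0.
\]
This also holds if two of the vertices coincide. Fixing $x$ and putting $w_0(u):=d(u,x)$, we get $d(u,v)=w_0(u)-w_0(v)$ for all $u,v$.

Finally, let $K=\{u_1,\dots,u_r\}$ and $K'=\{v_1,\dots,v_r\}$ be disjoint $r$-cliques. Choose links $S_i$ for $u_i,v_i$, disjoint from each other and from $K\cup K'$. Comparing $\{K,S_1+v_1,\dots,S_r+v_r\}$ with $\{K',S_1+u_1,\dots,S_r+u_r\}$ gives
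\[
P(K)-P(K')=\sum_{i=1}^rd(u_i,v_i)=w_0(K)-w_0(K').
\]
Any two $r$-cliques are both disjoint from a third, so $z:=P(K)-w_0(K)$ is the same for all $r$-cliques $K$. Take $w(v):=w_0(v)+z/r$.
\end{proof}

Fix such a map $w$. Let $v\in V$, let $K\subseteq N(v)$ be an $r$-clique, and add up the profiles of the $r$ cliques $K-x+v$ with $x\in K$. Counting edges, the sum is $(r-1)P(v,K)+(r-2)P(K)$. Counting weights, it is $rw(v)+(r-1)P(K)$. Therefore
\begin{equation}\label{eq:key}
r\,w(v)=(r-1)P(v,K)-P(K).
\end{equation}

\subsection{The colors of one $(r+1)$-clique}

As in \cite[Section 4]{CCGL}, we look either at the neighborhood of one vertex or at the vertices with $r$ neighbors in a fixed clique. The weights tell us which to use. The double count in Case 2 extends the one in \cite[Section 4.5]{CCGL} to maximal cliques; Allen, B\"ottcher and Hladk\'y \cite{ABH} use maximal cliques in the same way for triangle components.

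\begin{lemma}\label{lem:clique}
Let $M$ be an $(r+1)$-clique of $G$, and let $C$ be the set of its colors. Then at least one of the following is true.
\begin{enumerate}[(a)]
\item Some set of at most $\binom r2$ colors from $C$ covers at least $\rho e$ edges of $\mathcal T$.
\item The colors of $C$ cover at least $\rho e+D$ edges of $\mathcal T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call an edge \emph{foreign} if its color is not in $C$. Let $g(K)$ count the foreign edges inside $K$, let $g(v,K)$ count those between $v$ and $K$, and put $h(v):=\sum_{c\notin C}w_c(v)$. By Lemma \ref{lem:weights} and \eqref{eq:key}, for every $r$-clique $K$ and every $v$ with $K\subseteq N(v)$,
\begin{equation}\label{eq:h}
g(K)=h(K)\qquad\text{and}\qquad r\,h(v)=(r-1)g(v,K)-g(K).
\end{equation}
The second equation shows that $h$ vanishes on $M$. Since the values of $h$ differ by integers, they are all integers. Every vertex lies in an $(r+1)$-clique and $g(v,K)\le r$, so the same equation gives $h\le r-1$.

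\medskip\noindent\textbf{Case 1: $h(v)=r-1$ for some $v$.}
Let $K\subseteq N(v)$ be any $r$-clique. By \eqref{eq:h}, $g(v,K)=r$ and $g(K)=0$. So $P_c(K)=0$ for $c\notin C$. For $c\in C$ we have $P_c(v,K)=0$, and hence $P_c(K)=-rw_c(v)$ by \eqref{eq:key}. Thus all $r$-cliques in $N(v)$ have the same profile. By \eqref{eq:common}, every edge inside $N(v)$ lies in such a clique, so $N(v)$ spans at most $\binom r2$ colors, all from $C$. At most $(r-1)D$ edges of $\mathcal T$ meet $V\setminus N(v)$, which gives (a).

\medskip\noindent\textbf{Case 2: $h(v)\le r-2$ for all $v$.}
Let $Z:=\{v\in V:h(v)=0\}$, and let $Q$ be a clique that is maximal subject to $M\subseteq Q\subseteq Z$. Put $k:=|Q|>r$.

Suppose that a vertex $v$ has $r$ neighbors in $Q$, forming a clique $K$. By \eqref{eq:h}, $g(K)=h(K)=0$ and $rh(v)=(r-1)g(v,K)$. As $r$ and $r-1$ are coprime, $h(v)$ is a nonnegative multiple of $r-1$. Since $h(v)\le r-2$, it follows that $v\in Z$.

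Consequently, every vertex outside $Z$ has at least $k-r+1$ non-neighbors in $Q$. By maximality, every vertex of $Z$ has at least one, possibly itself. Hence
\[
kD\ge n+(k-r)|V\setminus Z|\ge rD+(k-r)|V\setminus Z|,
\]
so $|V\setminus Z|\le D$. The number of foreign edges of $\mathcal T$ is therefore $\sum_{K\in\mathcal T}g(K)=h(V)\le(r-2)D$, which gives (b).
\end{proof}

\subsection{Putting it all together}

The first step of the next proof, on the coloring of an $(r+2)$-clique, is an observation from \cite{BCPT,CCGL}.

\begin{proof}[Proof of Lemma \ref{lem:dense}]
Here $(r+1)D<n$, so any $r+1$ vertices have a common neighbor and $G$ has an $(r+2)$-clique $Q$. We show that $Q$ contains a monochromatic $(r+1)$-clique.

Let $u,v,x,y\in Q$ be distinct, and let $R$ consist of the other $r-2$ vertices of $Q$. By Lemma \ref{lem:weights}, $P(R+u+v)+P(R+x+y)$ is unchanged when $u,v,x,y$ are permuted. So is the contribution of the edges meeting $R$. Hence, as multisets,
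\begin{equation}\label{eq:four}
\{f(uv),f(xy)\}=\{f(ux),f(vy)\}=\{f(uy),f(vx)\}.
\end{equation}
If $Q$ is not itself monochromatic, choose $u,v,x_0\in Q$ with $a:=f(ux_0)\ne f(vx_0)=:b$. The second equality in \eqref{eq:four}, with $x=x_0$, shows that $f(uy)=a$ and $f(vy)=b$ for all $y\in Q-u-v$. The first equality then gives $\{f(uv),f(xy)\}=\{a,b\}$ for all distinct $x,y\in Q-u-v$. By symmetry we may assume that $f(uv)=a$, and then all edges of $Q-u$ have color $b$.

Now apply Lemma \ref{lem:clique} to a monochromatic $(r+1)$-clique. In both (a) and (b), its color occurs on at least $\rho e$ edges of $\mathcal T$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:main}]
We need a color that occurs at least $\lambda:=\rho e/\binom r2=(n-2D)/r$ times in $\mathcal T$. By Lemma \ref{lem:dense}, we may assume that $D\ge\frac n{r+1}$. Then
\[
\lambda\le\frac{(r-1)n}{r(r+1)}=\frac{e}{\binom{r+1}2}\qquad\text{and}\qquad\lambda\le D.
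\]
If $G$ uses at most $\binom{r+1}2$ colors, we are done by the first inequality.

Otherwise, take any $(r+1)$-clique $M'$ and an edge whose color $c$ is missing from $M'$. Extend this edge to an $(r+1)$-clique $M$. Equation \eqref{eq:key} can be written as
\[
P(K+v)=r\big(P(v,K)-w(v)\big).
\]
Since the weights differ by integer vectors, the profiles of all $(r+1)$-cliques are congruent modulo $r$. As $P_c(M')=0<P_c(M)$, we get $P_c(M)\ge r$. So $M$ has at most $\binom{r+1}2-r+1=\binom r2+1$ colors.

Apply Lemma \ref{lem:clique} to $M$. In (a), at most $\binom r2$ colors cover at least $\binom r2\lambda$ edges of $\mathcal T$. In (b), at most $\binom r2+1$ colors cover at least $\binom r2\lambda+D\ge\big(\binom r2+1\big)\lambda$ edges. Either way, some color occurs at least $\lambda$ times.
\end{proof}

\section{Proofs of the Main Theorems}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
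Put $\xi:=\varepsilon/r^2$ and $m:=\lfloor\frac{\xi n}{r(r+1)}\rfloor$. Since $r\ge3$ and $\varepsilon n\ge4r^4$, we have $m\ge\frac{3\varepsilon n}{4r^4}-1\ge\frac{\varepsilon n}{2r^4}$. Apply Lemma \ref{lem:clean}. If Item 1 holds we are done, so let $X$ be as in Item 2, and let $\mathcal T$ be a $K_r$-tiling of $G':=G-X$.

As $|X|\le\xi n$, we have $\delta(G')\ge\delta^*n+\varepsilon n/2\ge\delta^*n+r+1$. So $G'$ satisfies the hypotheses of Lemma \ref{lem:main}, with
\[
\rho=\frac{2\delta(G')}{|V(G')|}-1\ge2\delta^*-1+\varepsilon\ge\frac1p\binom r2+\varepsilon.
\]
Let $\mu$ be the fraction of the edges of $\mathcal T$ that have its most frequent color.
\begin{itemize}
\item If $q\ge\binom{r+1}2$, then $p=q$, and Lemma \ref{lem:main} gives $\mu\ge\frac1q+\varepsilon/\binom r2\ge\frac1q+2\xi$.
\item If $q<\binom{r+1}2$, then $\delta^*=\frac r{r+1}$, and Lemma \ref{lem:dense} gives $\mu\ge\frac{r-1}{r+1}+\varepsilon\ge\frac12+\varepsilon\ge\frac1q+2\xi$.
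\end{itemize}
Add a tiling of $G[X]$ to $\mathcal T$. In the resulting tiling of $G$, some color occurs on a fraction at least $\mu(1-\xi)\ge\mu-\xi\ge\frac1q+\xi$ of the edges. Its discrepancy is therefore at least $q\xi\cdot\frac{(r-1)n}2\ge\frac{\varepsilon n}{2qr^4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:explicit} gives $\delta_{r,q}\le\delta^*$. For the lower bound, delete from $K_n$ all edges inside a set of $\frac nr+1$ vertices. This leaves a graph of minimum degree $\frac{r-1}rn-1$ with no $K_r$-tiling, so $\delta_{r,q}\ge\frac{r-1}r$. If $[\binom r2,p]$ contains a multiple of $q$, then Lemma \ref{lem:lower} also gives $\delta_{r,q}\ge\frac12+\frac{r(r-1)}{4p}$, and so $\delta_{r,q}=\delta^*$. When $q\ge\binom r2$, the number $q$ itself is such a multiple.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABH} P.~Allen, J.~B\"ottcher and J.~Hladk\'y. Filling the gap between Tur\'an's theorem and P\'osa's conjecture. \emph{J. London Math. Soc.} 84 (2011), 269--302.

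\bibitem{BCJP} J.~Balogh, B.~Csaba, Y.~Jing and A.~Pluh\'ar. On the discrepancies of graphs. \emph{Electron. J. Combin.} 27(2) (2020), P2.12.

\bibitem{BCPT} J.~Balogh, B.~Csaba, A.~Pluh\'ar and A.~Treglown. A discrepancy version of the Hajnal--Szemer\'edi theorem. \emph{Combin. Probab. Comput.} 30 (2021), 444--459.

\bibitem{Bradac} D.~Brada\v{c}. Powers of Hamilton cycles of high discrepancy are unavoidable. \emph{Electron. J. Combin.} 29(3) (2022), P3.22.

\bibitem{BCG} D.~Brada\v{c}, M.~Christoph and L.~Gishboliner. Minimum degree threshold for $H$-factors with high discrepancy. \emph{Electron. J. Combin.} 31(3) (2024), P3.33.

\bibitem{CCGL} H.~Chan, D.~Cheng, L.~Gishboliner and X.~Li. Multicolor $K_r$-tilings with high discrepancy. arXiv:2603.29277, 2026.

\bibitem{FHLT} A.~Freschi, J.~Hyde, J.~Lada and A.~Treglown. A note on color-bias Hamilton cycles in dense graphs. \emph{SIAM J. Discrete Math.} 35 (2021), 970--975.

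\bibitem{GKM} L.~Gishboliner, M.~Krivelevich and P.~Michaeli. Discrepancies of spanning trees and Hamilton cycles. \emph{J. Combin. Theory Ser. B} 154 (2022), 262--291.

\bibitem{HS} A.~Hajnal and E.~Szemer\'edi. Proof of a conjecture of P.~Erd\H{o}s. In \emph{Combinatorial Theory and its Applications II}, North-Holland, 1970, 601--623.

\bibitem{HLM} H.~H\`an, R.~Lang, J.~P.~Marciano, M.~Pavez-Sign\'e, N.~Sanhueza-Matamala, A.~Treglown and C.~Z\'arate-Guer\'en. Colour-bias perfect matchings in hypergraphs. arXiv:2408.11016, 2024.

\bibitem{LMX} H.~Lu, J.~Ma and S.~Xie. Discrepancies of perfect matchings in hypergraphs. arXiv:2408.06020, 2024.

\end{thebibliography}

\end{document}
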